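\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}^W}
\newcommand{\BM}{\mathrm{BM}}

\title[Cohomology of $\A_3{[2]}$ and $\M_3{[2]}$]{Cohomology of moduli spaces of abelian threefolds and of genus three curves with level two structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

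\begin{document}

\begin{abstract}
We determine all rational cohomology groups of the moduli spaces $\A_3[2]$ and $\M_3[2]$, together with their weights, their cup products and the action of $\Sp_6(\FF_2)$. Equivalently, we determine the rational cohomology of the level two subgroups of $\Sp_6(\ZZ)$ and of the mapping class group of genus three, and hence of every group in between. The proof combines the purity of the moduli space of marked Del Pezzo surfaces of degree two with bounds on the weights at the boundary of the Satake compactification.
\end{abstract}
\maketitle

\section{Introduction}

A Del Pezzo surface of degree two is a double plane branched along a smooth quartic curve, and its 56 lines lie in pairs over the 28 bitangents. A geometric marking of the surface determines a symplectic basis of the $2$-torsion in the Jacobian of the quartic. In this way the moduli space $\mathcal D_2$ of geometrically marked Del Pezzo surfaces of degree two becomes the first term of a chain of open embeddings
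\[
\mathcal D_2\ \subset\ \M_3[2]\ \subset\ \A_3[2],
\]
see \cite{DO}. Here $\M_3[2]$ and $\A_3[2]$ are the coarse moduli spaces of complex curves of genus three and of principally polarized abelian threefolds with full level two structure. The group $G=\Sp_6(\FF_2)\cong W(E_7)/\{\pm1\}$ acts on all three spaces.

The cohomology of the moduli spaces of marked Del Pezzo surfaces was computed by Bergvall and Gounelas \cite{BG} in degrees three and four, and by Bergvall \cite{Be} in degree two. These spaces are minimally pure: their $i$-th cohomology group is of type $(i,i)$, so that it can be read off from a point count. The two larger spaces in the chain do not have this property. They are of wider interest, however, since their rational cohomology is that of the congruence subgroup $\ker(\Sp_6(\ZZ)\to G)$ and of the level two mapping class group. Their weighted Euler characteristics were found in \cite{Be} and by Bergstr\"om and Bergvall \cite{BB}. An Euler characteristic does not locate a class in a cohomological degree, nor does it see classes which cancel, and to our knowledge not even the Betti numbers of either space have been determined.

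\subsection{The main result}
Cohomology has rational coefficients throughout. We name the 30 irreducible representations of $G$ as in \cite{Atlas,BB}: the index of $\phi$ is the dimension, followed by a letter if there are several of that dimension. All weight graded pieces below are of Tate type.

\begin{Theorem}\label{thmA}
The nonzero weight graded pieces of $\HH^*(\A_3[2])$ are the following representations of $G$.
\[
\begin{array}{|c|c|l|}
\hline
\text{degree}&\text{weight}&\text{representation}\\
\hline
0&0&\phi_1\\
2&2&\phi_1\\
4&4&\phi_1+\phi_{105b}\\
5&6&\phi_{27}+\phi_{35b}+\phi_{210a}+\phi_{210b}\\
6&6&\phi_1\\
6&8&\phi_{420}\\
6&12&\phi_1+\phi_{15}+\phi_{35b}+\phi_{84}\\
7&8&\phi_{27}+\phi_{35b}\\
8&10&\phi_{120}+\phi_{168}+\phi_{280b}\\
9&12&\phi_{512}\\
\hline
\end{array}
\]
In particular, the Poincar\'e polynomial of $\A_3[2]$ is
\[
1+t^2+106t^4+482t^5+556t^6+62t^7+568t^8+512t^9 .
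\]
\end{Theorem}

\begin{Theorem}\label{thmM}
The Poincar\'e polynomial of $\M_3[2]$ is
\[
1+t^2+230t^3+2095t^4+7706t^5+12799t^6+7680t^7 .
\]
For $i>0$ the group $\HH^i(\M_3[2])$ is of weight $2i-2$, apart from a quotient of $\HH^6$ of weight $12$ and dimension $135$. The representations are those of Table~\ref{tableM}.
\end{Theorem}

\subsection{Some applications}
Every subgroup of $G$ gives a finite cover of $\M_3$ and one of $\A_3$, whose cohomology is obtained by taking invariants. We record the classical cases.

\begin{Corollary}
The moduli spaces of smooth genus three curves with an odd theta characteristic, an even theta characteristic and a nontrivial point of order two have Poincar\'e polynomials
\[
1+t^2+t^3+t^6,\qquad 1+t^2+t^3+2t^6,\qquad 1+t^2+2t^3+2t^6
\]
respectively. The theta subgroup of $\Sp_6(\ZZ)$ and the subgroup $\Gamma_0(2)$ have Poincar\'e polynomials
\[
1+t^2+t^4+t^5+3t^6+t^7\qquad\text{and}\qquad 1+t^2+t^4+t^5+5t^6+t^7 .
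\]
\end{Corollary}
\begin{proof}
The permutation characters of $G$ on odd quadratic forms, even quadratic forms, nonzero vectors and Lagrangian subspaces are $\phi_1+\phi_{27}$, $\phi_1+\phi_{35b}$, $\phi_1+\phi_{27}+\phi_{35b}$ and $\phi_1+\phi_{15}+\phi_{35b}+\phi_{84}$, see \cite{Atlas}. Pair the first three with Theorem~\ref{thmM}, and the second and fourth with Theorem~\ref{thmA}.
\end{proof}

The next two statements are proved in Section~\ref{secproof}. We write $\lambda$ for the first Chern class of the Hodge bundle.

\begin{Corollary}\label{corring}
All products of classes of positive degree vanish in $\HH^*(\M_3[2])$. In $\HH^*(\A_3[2])$ the only nonzero such products are given by multiplication by $\lambda$ on $\HH^2$, $\HH^4$ and $\HH^5$. These three maps have kernels $0$, $\phi_{105b}$ and $\phi_{210a}+\phi_{210b}$.
\end{Corollary}

\begin{Corollary}\label{corchow}
For both spaces the cycle class map identifies the rational Chow group in codimension $j$ with $W_{2j}\HH^{2j}$. The nonzero rational Chow groups of $\A_3[2]$ thus have dimensions $1,1,106,1$, and the rational Chow ring of $\M_3[2]$ is $\QQ[\lambda]/(\lambda^2)$.
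\end{Corollary}

\subsection{Sketch of the proof}
The space $\A_3[2]$ is a union of four minimally pure strata. Hence its cohomology of weight $2w$ is computed by a complex with four terms, and lies in the degrees $w,\dots,w+3$ (Section~\ref{secgeom}). These complexes are large. For $w=5$, for instance, the terms have dimensions
\[
24920\longrightarrow 37584\longrightarrow 25536\longrightarrow 13440 .
\]
As their Euler characteristics are known, it is enough to control three of the four cohomology groups, and we do this without ever writing down the first two differentials.

A class whose weight exceeds its degree is detected at the boundary of the Satake compactification. The theorems of Pink and Kostant describe the weights which are available there. Together with the Lefschetz hyperplane theorem, this leaves room for only one weight in each degree up to five (Section~\ref{secweights}). In higher degrees the weights $10$ and $12$ are governed by the cohomology of the level two subgroup of $\GL_3(\ZZ)$, which we compute from the Fano plane in Section~\ref{secvoronoi}. Finally, two cokernels remain in weights $6$ and $8$. They only involve products of abelian varieties, and Section~\ref{secproducts} reduces them to symplectic geometry over $\FF_2$.

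\subsection{Further comments}
In genus two the corresponding problem was solved by Lee and Weintraub \cite{LW}. Without level structure, the cohomology of $\M_3$ is due to Looijenga \cite{Lo} and that of $\A_3$ to Hain \cite{Ha}. Their results are the $G$-invariant parts of our theorems, and the passage from $\M_3$ to $\A_3$ through the loci of products is already Hain's strategy. The spaces $\M_5$, $\A_4$ and $\A_5$, again without level, have recently been treated in \cite{BWe,A45}.

With level structure, much attention has gone to the top degree, which is accessible through Steinberg modules; see \cite{CS,MPP} for symplectic groups and \cite{FP} for mapping class groups. The number $7680$ in Theorem~\ref{thmM} agrees with the lower bound of Fullarton and Putman. Our contribution lies mainly in the degrees between the stable range and the top.

We use the character computations of \cite{Be,BB}, which rest on computer algebra, as an input. No further machine computation is needed. We do not determine the torsion in the cohomology, nor the cohomology of the pointed space $\M_{3,1}[2]$.

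\section{Geometric background}\label{secgeom}

Put $\A=\A_3[2]$ and $\M=\M_3[2]$. Both are rational homology manifolds of dimension six. We have
\[
\A=S_0\sqcup S_1\sqcup S_2\sqcup S_3,\qquad \M=S_0\sqcup S_1,
\]
where $S_j$ has codimension $j$ and $S_j\cup\dots\cup S_3$ is closed. The stratum $S_0\cong\mathcal D_2$ consists of the Jacobians of plane quartics. The stratum $S_1$ consists of the hyperelliptic Jacobians and is a union of 36 copies of $\M_{0,8}$.

To describe the other two strata, let $V=\FF_2^6$ with its symplectic form. For a nondegenerate subspace $U\subset V$, let $\A(U)$ be the moduli space of principally polarized abelian varieties whose $2$-torsion is symplectically identified with $U$. By a \emph{plane} we always mean a nondegenerate subspace of dimension two. If $P$ is a plane, then $\A(P)$ is a projective line minus three cusps, which are indexed by the nonzero vectors of $P$. If $\dim U=4$, the Jacobians form an open subset $\M(U)\cong\M_{0,6}$ of $\A(U)$. Its complement is the disjoint union of the surfaces $\A(P)\times\A(P')$ over the ten unordered orthogonal decompositions $U=P\oplus P'$. With this notation
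\[
S_2=\bigsqcup_{P}\A(P)\times\M(P^\perp),\qquad
S_3=\bigsqcup_{\{P_1,P_2,P_3\}}\A(P_1)\times\A(P_2)\times\A(P_3),
\]
where $P$ runs through the 336 planes and $\{P_1,P_2,P_3\}$ through the 1120 orthogonal decompositions of $V$ into planes.

The following is our starting point. The purity of $S_0$ comes from Looijenga's description \cite{Lo} of pointed quartics by arrangements.

\begin{Theorem}[Bergvall \cite{Be}, Bergstr\"om--Bergvall \cite{BB}]\label{thmBB}
Each group $\HH^i(S_j)$ is pure of type $(i,i)$. The virtual representations $e_w=\sum_i(-1)^i\,\Gr_{2w}\HH^i(\A)$ are
\begin{align*}
e_0&=e_1=\phi_1, & e_4&=\phi_{420}-\phi_{27}-\phi_{35b},\\
e_2&=\phi_1+\phi_{105b}, & e_5&=\phi_{120}+\phi_{168}+\phi_{280b},\\
e_3&=\phi_1-\phi_{27}-\phi_{35b}-\phi_{210a}-\phi_{210b}, & e_6&=\phi_1+\phi_{15}+\phi_{35b}+\phi_{84}-\phi_{512}.
\end{align*}
\end{Theorem}

We identify cohomology with Borel--Moore homology by Poincar\'e duality, and we call the boundary maps between consecutive strata residue maps.

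\begin{Lemma}\label{lemcomplex}
Let $K_w$ be the complex of residue maps
\[
\HH^w(S_0)\to\HH^{w-1}(S_1)\to\HH^{w-2}(S_2)\to\HH^{w-3}(S_3),
\]
placed in degrees $0$ to $3$. The cohomology of $\A$ is of Tate type with weights $0,2,\dots,12$, and
\[
\Gr_{2w}\HH^{w+j}(\A)\cong\HH^j(K_w)\qquad\text{for all }j.
\]
The same holds for $\M$ with $K_w$ replaced by its first two terms.
\end{Lemma}
\begin{proof}
In the spectral sequence of the stratification, $\HH^k(S_j)(-j)$ contributes to degree $k+2j$, and it has type $(k+j,k+j)$. So in weight $2w$ the $j$-th column is concentrated in degree $w+j$. Every differential preserves weights and raises the degree by one, so only the first can be nonzero.
\end{proof}

\section{The level two subgroup of $\GL_3(\ZZ)$}\label{secvoronoi}

Let $\Gamma=\ker(\GL_3(\ZZ)\to\GL_3(\FF_2))$. We compute with the Voronoi decomposition, in the manner of Soul\'e \cite{So} and Lee--Szczarba \cite{LS}.

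\begin{Proposition}\label{propvoronoi}
If $E$ is $\QQ$, $\Sym^2\QQ^3$ or the dual of the latter, then $\HH^1(\Gamma,E)=\HH^2(\Gamma,E)=0$.
\end{Proposition}

\begin{proof}
Let $C\subset\Sym^2\RR^3$ be the positive definite cone. The Voronoi cones are the $\GL_3(\ZZ)$-translates of the faces of the simplicial cone spanned by the squares of the six vectors $e_i$ and $e_i-e_j$. We only consider those which meet $C$. Each is spanned by the squares of one of the following sets of vectors, where $v_1,v_2,v_3$ is a basis of $\ZZ^3$ and $v_4=-v_1-v_2-v_3$. The second column describes the reduction of the set in the Fano plane $F=\FF_2^3\setminus\{0\}$.
\[
\begin{array}{|l|l|c|}
\hline
\text{vectors}&\text{subset of }F&\text{stabilizer in }\GL_3(\FF_2)\\
\hline
v_1,v_2,v_3&\text{three noncollinear points}&\text{order }6\\
v_1,v_2,v_3,v_1+v_2&\text{a line and a further point}&\text{order }6\\
v_1,v_2,v_3,v_4&\text{complement of a line}&\text{order }24\\
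v_1,v_2,v_3,v_4,v_1+v_2&\text{complement of two points}&\text{order }8\\
v_1,v_2,v_3,v_4,v_1+v_2,v_1+v_3&\text{complement of a point}&\text{order }24\\
\hline
\end{array}
\]
In each row the stabilizer of the cone in $\GL_3(\ZZ)$ maps onto the stabilizer of the subset. Therefore the $\Gamma$-orbits of cones correspond bijectively to the proper subsets of $F$ which are not contained in a line. The vectors of a cone $\sigma$ are distinct modulo two, so its stabilizer $\Gamma_\sigma$ fixes each of them up to sign and acts trivially on $\sigma$. In the first two rows $\Gamma_\sigma$ consists of the sign changes on the summands of $\ZZ v_1\oplus\ZZ v_2\oplus\ZZ v_3$ and of $(\ZZ v_1+\ZZ v_2)\oplus\ZZ v_3$ respectively. In the other rows it is $\{\pm1\}$.

Orient the cones by a fixed ordering of $F$. The cellular cochain complex $D(E)$ has terms $D^k(E)=\bigoplus E^{\Gamma_\sigma}$, summed over the orbits of cones of dimension $k$, and it computes $\HH^*_c(\Gamma\backslash C,E)$. Since $\Gamma$ preserves the orientation of $C$, the group $\HH^k(D(E))$ is dual to $\HH^{6-k}(\Gamma,E^\vee)$. The inverse transpose is an automorphism of $\Gamma$ which exchanges $E$ and $E^\vee$. It is thus enough to show that $D(\QQ)$ and $D(\Sym^2\QQ^3)$ are exact in degrees $4$ and $5$.

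Let $\Sigma$ be the simplicial complex of proper subsets of $F$, which is a $5$-sphere. Let $T\subset\Sigma$ be the union of the seven triangles given by the lines. It is homotopy equivalent to a connected graph. We have $D^k(\QQ)=C^{k-1}(\Sigma,T)$, so $D(\QQ)$ has cohomology only in degrees $3$ and $6$.

Now let $E=\Sym^2\QQ^3$. Let $D'\subset D(E)$ be the subcomplex whose summand at $\sigma$ is the linear span $\langle\sigma\rangle$, with the squares of the vectors of $\sigma$ as a basis. Sorting these vectors by their reductions gives $D'=\bigoplus_{x\in F}D_x$, where $D_x^k=C^{k-2}(\Sigma_x,T_x)$ and $\Sigma_x$, $T_x$ are the links of $x$. The first link is a $4$-sphere and the second consists of three disjoint edges. Hence $D'$ has cohomology only in degrees $3$ and $6$, and $\dim\HH^6(D')=7$.

In the quotient $D''=D(E)/D'$ only the third and fourth rows survive. They contribute seven summands of dimension two in degree $4$, and 21 summands of dimension one in degree $5$. A cone in the fourth row has exactly one face in the third. A cone $\sigma$ in the third row is a face of the three cones obtained by adding $(v_1+v_i)^2$ for $i=2,3,4$, and these lie in different orbits. The differential on the summand $E/\langle\sigma\rangle$ is given, up to signs, by the projections modulo these three squares. Since $(v_1+v_2)^2$ and $(v_1+v_3)^2$ are independent modulo $\langle\sigma\rangle$, the differential of $D''$ is injective. So $\HH^4(D'')=0$ and $\dim\HH^5(D'')=7$.

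It follows that $\HH^4(D(E))=0$, and that there is an exact sequence
\[
0\to\HH^5(D(E))\to\QQ^7\to\QQ^7\to\HH^6(D(E))\to0 .
\]
The last group is dual to $\HH^0(\Gamma,E^\vee)=0$. Hence the first vanishes as well.
\end{proof}

\section{Weights at the Satake boundary}\label{secweights}

Let $X=\A_3[4]$. This is a smooth variety, and $\A=X/\Delta$, where $\Delta$ is the quotient of the level two subgroup of $\Sp_6(\ZZ)$ by the level four subgroup. Let $j\colon X\to X^*$ be the Satake compactification. Its boundary strata $B_1$, $B_2$, $B_3$ have codimensions $3$, $5$, $6$, and the components of $B_r$ are Siegel modular varieties of genus $3-r$. Such a component belongs to the stabilizer of an isotropic subspace of dimension $r$. This parabolic subgroup has Levi factor $\GL_r\times\Sp_{6-2r}$, and we denote the Lie algebra of its unipotent radical by $\n_r$. Let $\Gamma_r$ be the level four subgroup of $\GL_r(\ZZ)$.

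We use the Hodge theoretic form of a theorem of Pink \cite{Pi}.

\begin{Theorem}[Burgos--Wildeshaus \cite{BW}]\label{thmpink}
On a component of $B_r$, the variation of mixed Hodge structure $R^nj_*\QQ$ is the one associated with
\[
\bigoplus_{p+q=n}\HH^p\bigl(\Gamma_r,\HH^q(\n_r)\bigr).
\]
Its monodromy comes from the action of $\Sp_{6-2r}$. Its weight grading comes from the scalars in $\GL_r$, normalized so that the centre of $\n_r$ has weight $-2$.
\end{Theorem}

By Kostant's theorem \cite{Ko}, the irreducible summands of $\HH^*(\n_r)$ are indexed by the signed permutations $(a;b)=(a_1,\dots,a_r;b_1,\dots,b_{3-r})$ of $\rho=(3,2,1)$ with $a$ decreasing and $b$ decreasing and positive. The degree $q$ of a summand is the number of positive roots which are negative on $(a;b)$. Its weight is $m=\sum_{i\le r}(\rho_i-a_i)$. The group $\Sp_{6-2r}$ acts on it with highest weight $b-(\rho_{r+1},\dots,\rho_3)$. This gives the following lists.
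\[
\begin{array}{|c|l|l|}
\hline
r&\text{action of }\Sp_{6-2r}&\text{pairs }(q,m)\\
\hline
1&\text{trivial}&(0,0),\ (5,6)\\
1&\text{highest weight }(1,0)&(1,1),\ (4,5)\\
1&\text{highest weight }(1,1)&(2,2),\ (3,4)\\
\hline
2&\text{trivial}&(0,0),\ (3,4),\ (4,6),\ (7,10)\\
2&\text{standard}&(1,1),\ (2,3),\ (5,7),\ (6,9)\\
2&\Sym^2&(2,2),\ (3,4),\ (4,6),\ (5,8)\\
\hline
\end{array}
\]
The Lie algebra $\n_3=\Sym^2\QQ^3$ is abelian, so $\HH^q(\n_3)$ has weight $2q$. As representations of $\GL_3(\ZZ)$ we have $\HH^6(\n_3)=\QQ$ and $\HH^5(\n_3)=\Sym^2\QQ^3$.

The $s$-th compactly supported cohomology group of a variation of weight $m$ has weights at most $s+m$. The lists show that $m-q\le1$ for $r=1$ and $m-q\le3$ for $r=2$. Hence, for a smooth locally closed subvariety $Z\subset X^*$,
\begin{equation}\label{eqbound}
\HH^i_c(Z,Rj_*\QQ)\ \text{ has weights at most }\
\begin{cases}
i&\text{if }Z\subset X,\\
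i+1&\text{if }Z\subset B_1,\\
i+3&\text{if }Z\subset B_2.
\end{cases}
\end{equation}

\subsection{Degrees up to five}

\begin{Proposition}\label{proplow}
The weights of $\HH^i(\A)$ are at most $i$ for $i\le3$, and at most $i+1$ for $i=4,5$. The weights of $\HH^i(\A_2[2])$ are at most $i$ for $i\le2$.
\end{Proposition}

\begin{proof}
Since $\HH^i(\A)\subset\HH^i(X)$, we may work on $X$. Let $Y^*\subset X^*$ be a general linear section of dimension $i$ in a projective embedding, and let $Y=Y^*\cap X$. The restriction $\HH^i(X)\to\HH^i(Y)$ is injective by the Lefschetz theorem for smooth quasiprojective varieties \cite[II.5.1]{GM}. Since $Y^*$ is transverse to a Whitney stratification, we have $\HH^i(Y)=\HH^i(Y^*,Rj_*\QQ)$.

If $i\le2$, then $Y^*$ misses the boundary. If $i=4$, it misses $B_2$ and $B_3$. In these cases the claim follows from \eqref{eqbound}.

For $i=3$ put $r=1$, and for $i=5$ put $r=2$. Then $Y^*$ meets $B_r$ in a finite set $Z$ and misses the smaller strata. Consider the exact sequence
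\[
\HH^i_c(Y^*\setminus Z,Rj_*\QQ)\to\HH^i(Y)\to\bigoplus_{z\in Z}(R^ij_*\QQ)_z .
\]
By \eqref{eqbound}, the first term satisfies the claimed bound. A class in $\HH^i(X)$ defines a section of $R^ij_*\QQ$ over all of $B_r$, so its image in the last term is invariant under monodromy. The monodromy group is Zariski dense in $\Sp_{6-2r}$, so only the rows marked trivial contribute. For $r=1$ the group $\Gamma_1$ is trivial and that row has no entry with $q=3$, so the image is zero. For $r=2$ the entries with $q\le5$ have weight at most $6$. This proves the first statement.

In genus two the boundary has codimension two. Along its curves, $R^2j_*\QQ$ is given by the second cohomology of the three-dimensional Heisenberg algebra. This is the standard representation of $\SL_2$, which has no invariants, and the same argument applies.
\end{proof}

\subsection{Weights ten and twelve}

\begin{Proposition}\label{prophigh}
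The groups $\HH^6(\A)$ and $\HH^7(\A)$ have no part of weight $10$, and the groups $\HH^7(\A)$ and $\HH^8(\A)$ have no part of weight $12$. Moreover $\dim\Gr_{12}\HH^6(\A)\le135$.
\end{Proposition}

\begin{proof}
The group $\HH^i(\A)=\HH^i(X^*,Rj_*\QQ)^\Delta$ has a filtration whose graded pieces are subquotients of the groups $\HH^i_c(Z,Rj_*\QQ)^\Delta$ for $Z=X,B_1,B_2,B_3$.

The $\Delta$-orbits on the finite set $B_3$ correspond to the 135 Lagrangian subspaces of $V$. Taking invariants under the stabilizer of a point replaces $\Gamma_3$ by $\Gamma$ in Theorem~\ref{thmpink}. The term for $B_3$ therefore consists of 135 copies of $\HH^{i-5}(\Gamma,\Sym^2\QQ^3)$ in weight $10$, and of 135 copies of $\HH^{i-6}(\Gamma,\QQ)$ in weight $12$. By Proposition~\ref{propvoronoi} it vanishes in the four cases of the first sentence. In degree $6$ and weight $12$ it has dimension $135$.

By \eqref{eqbound} the other strata do not contribute in any of the five cases, except possibly $B_2$ in degree $7$ and weight $10$. Such a contribution comes from the group $\HH^s_c$ of a summand with $s+p+q=7$ and $s+m\ge10$. This forces $p=0$ and $m-q=3$, which leaves three possibilities.
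\begin{itemize}
\item If $(q,m)=(7,10)$ then $s=0$. The group vanishes because the components of $B_2$ are not compact.
\item If $(q,m)=(5,8)$ then $s=2$. The group vanishes because $\Sym^2$ has no coinvariants.
\item If $(q,m)=(6,9)$ then $s=1$. The element $(1,-1)$ of $\GL_2\times\SL_2$ is congruent to the identity modulo two. It fixes the component of $B_2$ pointwise and acts by $-1$ on the summand. So there are no $\Delta$-invariants. \qedhere
\end{itemize}
\end{proof}

\section{Products of elliptic curves}\label{secproducts}

In this section we bound the cokernels of the last maps of $K_3$ and $K_4$. For a plane $P$, let $\St(P)$ be the space of formal rational combinations of the three nonzero vectors of $P$ whose coefficients have sum zero. Taking boundaries at the cusps identifies $\HH^1(\A(P))=\HH_1^{\BM}(\A(P))$ with $\St(P)$.

\begin{Lemma}\label{lemgenus2}
Let $U\subset V$ be nondegenerate of dimension four.
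\begin{enumerate}
\item The image of the residue map $\HH^1(\M(U))\to\QQ^{10}$ consists of the vectors with sum zero.
\item The image of the residue map $\HH^2(\M(U))\to\bigoplus_{P\subset U}\St(P)$ is the kernel of the summation map to $\QQ[U\setminus\{0\}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k=1,2$ the kernel of the residue map is the image of $\HH^k(\A(U))$ in $\HH^k(\M(U))$. The target has weight $2k$, so this image is zero by Proposition~\ref{proplow}. The Poincar\'e polynomial of $\M_{0,6}$ is $(1+2t)(1+3t)(1+4t)$, so the two residue maps have ranks $9$ and $26$.

The group $\Sp(U)$ is the symmetric group on six letters, and it acts doubly transitively on the ten decompositions. So there is only one subrepresentation of dimension $9$ in $\QQ^{10}$, which proves (1).

For (2), let $\Pi=\A(U)\setminus\M(U)$. Let $B$ be the union of the open boundary curves $B_a$ in the Satake compactification of $\A(U)$, which are indexed by $a\in U\setminus\{0\}$. If $U=P\oplus P'$ and $a\in P$, then $\{a\}\times\A(P')$ maps isomorphically onto $B_a$. Hence the summation map is the boundary map $\HH_3^{\BM}(\Pi)\to\HH_2^{\BM}(B)$. The residue map factors through $\HH_3^{\BM}(\Pi\cup B)$, so its image lies in the kernel of the summation map. There are 20 planes in $U$, so the source of the summation map has dimension $40$. Any two nonzero vectors of $U$ pair nontrivially with a common third one, so its image consists of all combinations with sum zero and has dimension $14$. Its kernel thus has dimension $26$, as required.
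\end{proof}

Let $\Lambda$ be the graph on $V\setminus\{0\}$ in which $a$ and $b$ are adjacent when $\langle a,b\rangle=1$.

\begin{Lemma}\label{lemgraph}
The graph $\Lambda$ is connected, and its space of cycles is spanned by triangles.
\end{Lemma}

\begin{proof}
A set of vectors has a common neighbour if it satisfies no linear relation with an odd number of terms. In particular $\Lambda$ has diameter two. Its space of cycles is therefore spanned by the chordless cycles of length at most five.

Three vertices with sum zero are either pairwise adjacent or pairwise nonadjacent. Among any three vertices of a chordless cycle of length four or five there is both an edge and a nonedge, so their sum is not zero. Hence the vertices of a chordless $4$-cycle have a common neighbour, and the cycle is a sum of triangles. In a chordless $5$-cycle, a vertex and the two ends of the opposite edge have a common neighbour. This writes the cycle as the sum of a triangle and two closed walks of length four.
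\end{proof}

\begin{Proposition}\label{propcoker}
We have $\dim\HH^3(K_3)\le1$ and $\dim\HH^3(K_4)\le62$.
\end{Proposition}

\begin{proof}
The closure of the component of $S_2$ indexed by $P$ is the image of the finite map $\A(P)\times\A(P^\perp)\to\A$. So the last differential on that component is, up to the K\"unneth sign, the identity of $\HH^*(\A(P))$ tensored with the residue map of $\M(P^\perp)$.

The group $\HH^3(K_3)$ has one generator for each decomposition of $V$ into planes. By Lemma~\ref{lemgenus2}(1), two decompositions with a common plane give the same class. The class of $\{P_1,P_2,P_3\}$ is therefore fixed by the three groups $\Sp(P_i^\perp)$. These contain all root subgroups for a symplectic basis adapted to the decomposition, so they generate $G$. As $G$ acts transitively on the decompositions, all generators are equal.

The group $\HH^3(K_4)$ is the quotient of
\[
\HH^1(S_3)=\bigoplus_{\{P_1,P_2,P_3\}}\St(P_1)\oplus\St(P_2)\oplus\St(P_3)
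\]
by the images of the spaces $\St(P)\otimes\HH^1(\M(P^\perp))$ and $\HH^2(\M(P^\perp))$. By Lemma~\ref{lemgenus2}(1), the first of these identifies the ten copies of $\St(P)$ with each other. An oriented edge from $a$ to $b$ in $\Lambda$ thus has a well defined class, that of $[b]-[a]\in\St(P)$ for the plane $P$ spanned by $a$ and $b$. This gives a surjection from the $1$-chains of $\Lambda$ onto $\HH^3(K_4)$.

The vertices of a triangle span a subspace of dimension at most three which contains a plane. They therefore lie in a nondegenerate subspace of dimension four, and the triangle maps to zero by Lemma~\ref{lemgenus2}(2). By Lemma~\ref{lemgraph} all cycles map to zero. Since $\Lambda$ is connected with 63 vertices, its $1$-chains modulo cycles have dimension $62$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmM}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmA}]
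Write $h^i_m$ for the representation $\Gr_m\HH^i(\A)$. By Lemma~\ref{lemcomplex}, it can only be nonzero if $m=2w$ with $0\le w\le6$ and $w\le i\le\min(w+3,2w)$. Propositions~\ref{proplow} and~\ref{prophigh} remove all of these terms except the ones in
\begin{gather*}
e_0=h^0_0,\qquad e_1=h^2_2,\qquad e_2=h^4_4,\qquad e_5=h^8_{10},\\
e_3=h^6_6-h^5_6,\qquad e_4=h^6_8-h^7_8,\qquad e_6=h^6_{12}-h^9_{12}.
\end{gather*}
The representations in the first line are now given by Theorem~\ref{thmBB}. The same theorem shows that
\[
h^6_6\supset\phi_1,\qquad h^7_8\supset\phi_{27}+\phi_{35b},\qquad h^6_{12}\supset\phi_1+\phi_{15}+\phi_{35b}+\phi_{84}.
\]
The right hand sides have dimensions $1$, $62$ and $135$. Since $h^6_6=\HH^3(K_3)$ and $h^7_8=\HH^3(K_4)$, these are exactly the upper bounds of Propositions~\ref{propcoker} and~\ref{prophigh}. So all three inclusions are equalities, and $e_3$, $e_4$, $e_6$ determine the remaining three representations.
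\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
By Lemma~\ref{lemcomplex}, the cohomology of $\M$ of weight $2w$ consists of the kernel of $\HH^w(S_0)\to\HH^{w-1}(S_1)$ in degree $w$ and of its cokernel in degree $w+1$. The kernel is $\HH^0(K_w)=h^w_{2w}$. By Theorem~\ref{thmA} it vanishes for $1\le w\le5$ and has dimension $135$ for $w=6$. The cokernel is
\[
\Gr_{2w}\HH^{w+1}(\M)=\HH^{w-1}(S_1)-\HH^w(S_0)+h^w_{2w}.
\]
The representations $\HH^*(S_0)$ and $\HH^*(S_1)$ are tabulated in \cite{Be,BB}, with Poincar\'e polynomials
\begin{gather*}
1+35t+490t^2+3485t^3+13174t^4+24920t^5+18375t^6,\\
36+720t+5580t^2+20880t^3+37584t^4+25920t^5 .
\end{gather*}
Subtracting gives the stated Betti numbers and Table~\ref{tableM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corring}]
Cup products are equivariant morphisms of mixed Hodge structures. On $\M$, a product of two classes of positive degree with total degree $i\le7$ lies in $W_{2i-4}\HH^i(\M)=0$.

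On $\A$, the group $\HH^2$ is spanned by $\lambda$, and $\lambda^3\ne0$ by \cite{Ha}. The products $\HH^4\cdot\HH^4$, $\HH^4\cdot\HH^5$ and $\lambda\cdot\HH^7$ vanish for reasons of weight. We have $\lambda\cdot\phi_{105b}=0$ because $\phi_{105b}$ does not occur in $\HH^6$, and $\lambda\cdot\HH^6=0$ because $\HH^6$ and $\HH^8$ have no common constituent.

It remains to show that $\lambda\colon\HH^5\to\HH^7$ is onto. Let $\iota\colon\A(P)\times\A(P^\perp)\to\A$ be the product map. The group $\HH^7=\HH^3(K_4)$ is spanned by the classes $\iota_*(s\otimes[Z])$, where $s\in\St(P)$ and $Z$ is a component of the locus of products in $\A(P^\perp)$. Each $Z$ is the zero locus of a theta constant, so $[Z]$ is a multiple of the Hodge class of $\A(P^\perp)$. That class equals $\iota^*\lambda$, since $\HH^2(\A(P))=0$. By the projection formula, $\iota_*(s\otimes[Z])$ is a multiple of $\lambda\cdot\iota_*(s\otimes1)$.
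\end{proof}

\begin{proof}[Proof of Corollary \ref{corchow}]
Every component of every stratum is an open subset of an affine space. For $S_0$ this follows from its description by seven points in the projective plane. By the localization sequence, the rational Chow group in codimension $j$ is spanned by the closures of the components of $S_j$, and it vanishes if there is no such stratum. The group $\HH^1(S_{j-1})$ is spanned by logarithmic differentials of units, and the residue of such a class is the divisor of the unit. Hence the cokernel of $\HH^1(S_{j-1})\to\HH^0(S_j)$ surjects onto the Chow group. By Lemma~\ref{lemcomplex}, the composition with the cycle class map is an isomorphism from this cokernel onto $W_{2j}\HH^{2j}$.
\end{proof}

\appendix
\section{Table for curves of genus three}

\begin{table}[h]
\[
\begin{array}{|c|c|r|l|}
\hline
\text{degree}&\text{weight}&\text{dimension}&\text{representation}\\
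\hline
0&0&1&\phi_1\\
\hline
2&2&1&\phi_1\\
\hline
3&4&230&\phi_{27}+\phi_{35b}+\phi_{168}\\
\hline
4&6&2095&2\phi_{120}+\phi_{168}+\phi_{210a}+2\phi_{280b}+\phi_{405}+\phi_{512}\\
\hline
5&8&7706&\phi_{21a}+\phi_{105b}+\phi_{105c}+\phi_{120}+\phi_{168}+2\phi_{189a}\\
&&&{}+2\phi_{210a}+\phi_{210b}+\phi_{216}+2\phi_{280b}+\phi_{315}+\phi_{336}\\
&&&{}+2\phi_{378}+4\phi_{405}+2\phi_{420}+3\phi_{512}\\
\hline
6&10&12664&\phi_{70}+\phi_{84}+\phi_{105b}+\phi_{105c}+\phi_{120}+2\phi_{168}+2\phi_{189a}\\
&&&{}+\phi_{189b}+\phi_{189c}+2\phi_{210a}+2\phi_{210b}+\phi_{216}+3\phi_{280a}\\
&&&{}+2\phi_{280b}+2\phi_{315}+3\phi_{336}+3\phi_{378}+4\phi_{405}\\
&&&{}+4\phi_{420}+5\phi_{512}\\
\hline
6&12&135&\phi_1+\phi_{15}+\phi_{35b}+\phi_{84}\\
\hline
7&12&7680&\phi_{105a}+\phi_{120}+\phi_{168}+\phi_{189a}+\phi_{189b}+\phi_{189c}\\
&&&{}+\phi_{210a}+\phi_{210b}+\phi_{216}+\phi_{280a}+2\phi_{280b}+2\phi_{315}\\
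&&&{}+2\phi_{336}+2\phi_{378}+2\phi_{405}+2\phi_{420}+3\phi_{512}\\
\hline
\end{array}
\]
\caption{The nonzero weight graded pieces of $\HH^*(\M_3[2])$.}
\label{tableM}
\end{table}

\end{document}
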